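\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bz}{{\bar z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Density of Willmore tori and of harmonic tori in de Sitter space $S^4_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
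We show that every Willmore immersion into $S^3$ of a disjoint union of simply connected plane domains, with Bryant's quartic differential equal to $dz^4$, is a smooth limit of immersed Willmore tori. This follows from the same statement for superconformal harmonic maps into de Sitter space $S^4_1$. As an application, every Willmore surface is a limit of Willmore tori near each point of an open dense set, and finitely many such pieces, placed anywhere in $S^3$, can be approximated by a single torus.
\end{abstract}
\maketitle

\section{Introduction}

De Sitter space $S^4_1\subset\R^{4,1}$ parametrises the oriented round spheres in $S^3$, and a surface in $S^3$ is Willmore exactly when its conformal Gauss map into $S^4_1$ is harmonic. Carberry and Turner \cite{CT} used this to show that Willmore tori without umbilic points are of finite type, and so arise from ordinary differential equations. This is a necessary condition for a surface to close up. It leaves open how many surfaces actually do, and what they can look like.

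There is one evident restriction. On a torus, Bryant's holomorphic quartic differential $\Q$ is either zero or, in a suitable flat coordinate, equal to $dz^4$. Our main result, Theorem~\ref{thm:main}, is a converse in the style of Runge's theorem. \emph{If $U\subset\C$ is an open set with simply connected components and $\varphi:U\to S^3$ is a conformal Willmore immersion with $\Q=dz^4$, then there are lattices $\Lambda_k$ and conformal Willmore immersions $\varphi_k:\C/\Lambda_k\to S^3$ which converge to $\varphi$, with all derivatives, on compact subsets of $U$.} Umbilic points are allowed, there is no smallness assumption, and the tori have no branch points.

For compact targets the passage from finite type solutions to tori is well studied. Hitchin \cite{Hi} and Bobenko \cite{Bo} expressed periodicity as a rationality condition for two differentials on a spectral curve. Solutions of arbitrarily high spectral genus were found near nodal curves in \cite{EKT,Ja,Ca}. Carberry and Schmidt \cite{CS} proved that the spectral curves of constant mean curvature tori in $S^3$, with the mean curvature left free, are dense among the smooth spectral curves of the sinh-Gordon equation. This is the closest published result to ours that we know. It compares tori with solutions of finite type, whereas we compare them with all solutions.

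Finite-gap methods were applied to Willmore surfaces by Babich \cite{Ba}, and finiteness theorems which allow umbilic points are due to Schmidt \cite{Sc} and Bohle \cite{Boh}. The classical Willmore tori include the minimal tori in $S^3$, the inversions of minimal tori with planar ends, and the examples of \cite{Pi,FP,BB}. All of them are isothermic or invariant under a one-parameter group of M\"obius transformations. The survey of Heller and Pedit \cite{HP} notes this, and also that the reconstruction of tori from general spectral data had not been worked out.

Our proof rests on a linear problem for loops in $SO(5,\C)$. It is a version of the constructions of Segal and Wilson \cite{SW} and of Burstall and Pedit \cite{BP}, and harmonicity follows from it by the usual Baker--Akhiezer argument (compare \cite{Kr}). Three difficulties have to be overcome.
\begin{itemize}
\item The group $SO(4,1)$ is not compact, so the linear problem can degenerate and solutions can blow up (compare \cite{BRS}). We use the Lorentz signature to show that this happens only in codimension at least three. A generic higher flow therefore moves all singularities off the plane.
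\item An arbitrary solution must be approximated by dressing transforms of the Clifford torus. We pass to the holomorphic potentials of \cite{DPW} and approximate them by one-sided Fourier series. For these the Jost solutions are explicit, as in Gasymov's work on Hill's equation \cite{Ga}.
\item The periods must be closed. We show that it suffices to use spectral data coming from hyperelliptic curves. For these there are exactly as many parameters as closing conditions, and we prove non-degeneracy by the method of isoperiodic deformations \cite{GS,CS}.
\end{itemize}

We end with consequences for arbitrary Willmore surfaces. Away from umbilic points, a surface is locally a limit of Willmore tori if and only if $\Q$ has no isolated zeros. The jets of Willmore tori are dense among the jets of all Willmore surfaces, so tori satisfy no differential equation beyond those satisfied by every Willmore surface. There are Willmore tori with $\Q\neq0$ and isolated umbilic points, where the harmonic sequence used in \cite{CT} breaks down. Finally, there is a single Willmore plane whose translates approximate every surface in the main theorem.

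Some questions remain. We have no control of the tori away from the given domain, and in particular we say nothing about their energy or embeddedness. We do not decide whether a surface with $\Q\equiv0$ is a limit of tori near an arbitrary umbilic point. The balance between parameters and closing conditions is special to $S^4_1$, and we do not treat $S^{2n}_1$ for $n\geq3$.

In Section~\ref{sec:maps} we construct superconformal maps from loops and show that they are generically defined on the whole plane. In Section~\ref{sec:approx} we show that these maps approximate all others. In Section~\ref{sec:periods} we close the periods. Section~\ref{sec:willmore} contains the applications to Willmore surfaces.

\section{Superconformal maps of the plane to de Sitter space $S^4_1$}\label{sec:maps}

Let $V$ be the complexification of $\R^{4,1}$, with its complex bilinear form, and put $G=SO(V)$, $\g=\mathfrak{so}(V)$. A map $f$ from an open subset of $\C$ to $S^4_1$ is harmonic when $f_{z\bz}\in\R f$. We call $f$ \emph{normalised} if it is harmonic and
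\[
\ip{f_z}{f_z}=0,\qquad \ip{f_{zz}}{f_{zz}}=1 .
\]
Such maps are superconformal in the sense of \cite{CT}. We make no assumption on their harmonic sequence.

Choose a basis $v_0,v_1,v_2,v_3,n$ of $V$, with $v_0,v_2,n$ real and $\bar v_1=-v_3$, in which the only non-zero products are
\[
\ip{v_0}{v_0}=\ip{v_2}{v_2}=1,\qquad \ip{v_1}{v_3}=\ip nn=-1 .
\]
Reading indices modulo $4$, define $A\in\g$ and $\sigma\in G$ by
\[
Av_j=v_{j+1},\quad An=0,\qquad \sigma v_j=(-i)^jv_j,\quad \sigma n=-n .
\]
Then $\sigma$ is real and interchanges the two halves of the light cone, and $\Ad\sigma$ is the Coxeter automorphism. Write $V_k$ and $\g_k$ for the $i^k$-eigenspaces of $\sigma$ and $\Ad\sigma$. We have $A\in\g_{-1}$, $A^3\in\g_1$ and $\bar A=-A^3$. The eigenvalues of $A$ are $0,\pm1,\pm i$, so its centraliser in $\g$ is spanned by $A$ and $A^3$.

The identity component $T$ of the centraliser of $\sigma$ in $G$ fixes $v_0$ and multiplies $v_1$, $v_3$, $v_2\pm n$ by $\mu_1$, $\mu_1^{-1}$, $\mu_2^{\pm1}$, where $\mu_1,\mu_2\in\C^*$. The space $\g_{-1}$ has a basis of root vectors $E_0,E_1,E_2$ for $T$, with weights $(\mu_1\mu_2)^{-1}$, $\mu_1$, $\mu_2/\mu_1$, such that $A=E_0+E_1+E_2$.

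For a function of $\zeta$ put $\gamma^*(\zeta)=\overline{\gamma(1/\bar\zeta)}$, and call it \emph{real} if $\gamma^*=\gamma$. A function with values in $\End V$ is \emph{twisted} if $\gamma(i\zeta)=\sigma\gamma(\zeta)\sigma^{-1}$.

Fix $0<r<1$. Let $\Gamma_r$ be the circle $|\zeta|=r$ and $\mathbb A_r$ the annulus $r\leq|\zeta|\leq1/r$. Functions $\sum u_k\zeta^k$ on $\Gamma_r$ are given the Wiener norm $\sum\|u_k\|r^k$. We write $u=O(\zeta^m)$ if $u_k=0$ for $k<m$, and we denote by $P_m$ the projection onto the terms with $k<m$. Let $\G_r$ be the identity component of the Banach Lie group of twisted loops $\Gamma_r\to G$. Let $\G_r^+$ be the identity component of the subgroup of loops which extend holomorphically to $|\zeta|<r$. Finally, let $\RR^\pm$ be the real Banach space of $V$-valued series $s=\sum s_k\zeta^k$ with
\[
s^*=s,\qquad s(i\zeta)=\pm\sigma s(\zeta),\qquad \sum\|s_k\|r^{-|k|}<\infty .
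\]
These are functions on $\mathbb A_r$, holomorphic in its interior.

We shall use the following Liouville principle. Let $\gamma\in\G_r$, let $s,s'\in\RR^\pm\otimes\C$, and suppose that $\gamma^{-1}$ maps each of $s,s',s^*,s'^*$ to a function which is $O(\zeta^m)$ for some $m\in\Z$. Then $\ip s{s'}$ is a Laurent polynomial in $\zeta^4$. Indeed, it continues as $\ip{\gamma^{-1}s}{\gamma^{-1}s'}$ to $|\zeta|<r$ and as $\ip{\gamma^{-1}s^*}{\gamma^{-1}s'^*}^*$ to $|\zeta|>1/r$.

Call $\gamma\in\G_r$ \emph{regular} if there is no non-zero $s\in\RR^+$ with $\gamma^{-1}s=O(\zeta)$.

\begin{lemma}\label{lem:fredholm}
For $\gamma\in\G_r$ and $m\in\Z$, the map $s\mapsto P_m(\gamma^{-1}s)$ from $\RR^\pm$ to the series $\sum_{k<m}u_k\zeta^k$ with the same $\sigma$-symmetry is Fredholm. If $\gamma$ is regular, there is a unique $s_\gamma\in\RR^+$ with
\[
\gamma^{-1}s_\gamma=v_0+O(\zeta),
\]
and $\ip{s_\gamma}{s_\gamma}=1$. The regular loops form an open set, on which $s_\gamma$ is a real analytic function of $\gamma$.
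\end{lemma}

\begin{proof}
The map $P_m$ is Fredholm on $\RR^\pm$. The map $1-P_m$ from $\RR^\pm$ to functions on $\Gamma_r$ is compact, because for $k>0$ the two norms weight $\zeta^k$ by $r^{-k}$ and $r^k$. The commutator of $P_m$ with a Laurent polynomial has finite rank, so $[P_m,\gamma^{\pm1}]$ is compact. Hence $P_m\gamma^{-1}$ is Fredholm on the range of $P_m$, with parametrix $P_m\gamma$. This proves the first claim.

For $\gamma=1$ and $m=0$ the map on $\RR^+$ is onto, with kernel $\R v_0$. So it has index one for every $\gamma\in\G_r$. If $s$ is in its kernel, then $\gamma^{-1}s=cv_0+O(\zeta)$, and $\ip ss=c^2$ is a real constant. This constant is not negative. Otherwise $s$ would be timelike all along the unit circle, while $s(1)$ and $s(i)=\sigma s(1)$ would have opposite time orientations. So $c$ is real.

For any $s\in\RR^+$ let $c(s)v_0$ be the constant term of $\gamma^{-1}s$. We have shown that $\gamma$ is regular exactly when the operator $s\mapsto(P_0(\gamma^{-1}s),\operatorname{Re}c(s))$ is injective. This operator has index zero, so it is then invertible, and the remaining claims follow.
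\end{proof}

For regular $\gamma$ we put $f[\gamma]=s_\gamma(1)\in S^4_1$. The following three rules are immediate from the definitions. Each operation preserves regularity.
\begin{enumerate}
\item[(R1)] If $\beta\in\G_r^+$, then $f[\gamma\beta]=f[\gamma]$.
\item[(R2)] If $M\in\G_r$ extends to a real holomorphic map near $\mathbb A_r$, then $f[M\gamma]=M(1)f[\gamma]$.
\item[(R3)] If $\gamma$ is holomorphic between $\Gamma_{r'}$ and $\Gamma_r$ and has finite norm on both circles, then its two restrictions give the same $f[\gamma]$.
\end{enumerate}

\begin{lemma}\label{lem:harmonic}
For $g\in\G_r$, the map $f_g(z)=f[g\,e^{z\zeta^{-1}A}]$ is normalised on the open set where it is defined.
\end{lemma}

\begin{proof}
Put $\gamma=ge^{z\zeta^{-1}A}$ and $s=s_\gamma=\gamma u$, so that $u=v_0+O(\zeta)$. Then
\[
\gamma^{-1}s_z=\zeta^{-1}v_1+O(1),\quad \gamma^{-1}s_{zz}=\zeta^{-2}v_2+O(\zeta^{-1}),\quad \gamma^{-1}s_{z\bz}=\zeta^{-1}Au_\bz+u_{z\bz}=O(1),
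\]
while $\gamma^{-1}s_\bz=u_\bz$ and $\gamma^{-1}s_{\bz\bz}=u_{\bz\bz}$ are $O(\zeta)$. Since $s_{z\bz}\in\RR^+$, regularity gives $s_{z\bz}\in\R s$. Since $(s_z)^*=s_\bz$ and $(s_{zz})^*=s_{\bz\bz}$, both $\ip{s_z}{s_z}$ and $\ip{s_{zz}}{s_{zz}}$ are Laurent polynomials in $\zeta^4$ which vanish at infinity. Their behaviour at $0$ shows that they equal $0$ and $\zeta^{-4}$. Now put $\zeta=1$.
\end{proof}

The loop $g=1$ gives the conformal Gauss map of the Clifford torus. In general $f_g$ may have singularities, but they are unstable.

\begin{theorem}\label{thm:regular}
Let $g\in\G_r$ be holomorphic near $\Gamma_r$. For almost every $t\in\C$, the loop
\[
\gamma(z,t)=g\exp\bigl(z\zeta^{-1}A+t\zeta^{-3}A^3\bigr)
\]
is regular for all $z\in\C$.
\end{theorem}

\begin{proof}
Suppose that $\gamma=\gamma(z,t)$ is not regular, and choose $0\neq s\in\RR^+$ with $\gamma^{-1}s=O(\zeta)$. Then $\ip ss=0$. As $\gamma$ is holomorphic near $\Gamma_r$, both $s$ and $\gamma^{-1}s$ continue across that circle. Consider the zeros of $s$ in $\mathbb A_r$, the zeros of $\gamma^{-1}s$ in $0<|\zeta|<r$, and the reflections of the latter in the unit circle. They form a finite divisor on $\C^*$ which is invariant under $\zeta\mapsto i\zeta$ and $\zeta\mapsto1/\bar\zeta$. It is therefore the divisor of a real Laurent polynomial
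\[
\phi=\mathrm{const}\cdot\zeta^{-2d}\prod_{j=1}^d(\zeta^4-\zeta_j^4).
\]
The function $\ell=s/\phi$ is real, null and nowhere zero on the unit circle, so it stays in one half of the light cone. Since $\ell(i\zeta)=(-1)^d\sigma\ell(\zeta)$, the number $d$ is odd. Thus $\ell\in\RR^-$ is nowhere zero on $\mathbb A_r$, and $u=\gamma^{-1}\ell$ is nowhere zero on $0<|\zeta|\leq r$, with
\begin{equation}\label{eq:ell}
u=\zeta^mw+O(\zeta^{m+1}),\qquad w\neq0,\quad m\geq1+2d\geq3 .
\end{equation}
Let $Z_m\subset\C^2\times\RR^-$ be the set of triples $(z,t,\ell)$ with these properties. It suffices to show that each $Z_m$ projects to a set of measure zero in the $t$-plane.

The set $Z_m$ lies in the zero set of the smooth map $(z,t,\ell)\mapsto P_m(\gamma^{-1}\ell)$, whose derivative is Fredholm by Lemma~\ref{lem:fredholm}. We claim that at a point of $Z_m$ the kernel of the derivative has real dimension at most two. A vector $(\dot z,\dot t,\dot\ell)$ lies in the kernel when $\dot u:=\gamma^{-1}\dot\ell$ satisfies
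\begin{equation}\label{eq:lin}
\dot u=(\dot z\zeta^{-1}A+\dot t\zeta^{-3}A^3)u+O(\zeta^m).
\end{equation}
In particular $\dot u=O(\zeta^{m-3})$. The vector $w$ is null and lies in $V_{m+2}$. The kernel of $A$ and of $A^3$ is the non-null line $\C n$, so $Aw$ and $A^3w$ are non-zero. They lie in other eigenspaces of $\sigma$ than $w$, and so they are not proportional to $w$.

Suppose first that $\dot u(0)=0$. By the Liouville principle $\ip{\dot\ell}{\dot\ell}=\ip{\dot\ell}{\ell}=0$. Orthogonal real null vectors in $\R^{4,1}$ are proportional. Hence $\dot\ell\wedge\ell=0$ on the unit circle, and by continuation $\dot u\wedge u=0$. By \eqref{eq:lin}, the coefficient of $\zeta^{2m-3}$ in $\dot u\wedge u$ is $\dot t\,A^3w\wedge w$, so $\dot t=0$. The coefficient of $\zeta^{2m-1}$ is then $\dot z\,Aw\wedge w$, so $\dot z=0$. Now $\dot u=O(\zeta^m)$, and the ratio $\dot\ell/\ell$ extends holomorphically to the Riemann sphere. Hence $\dot\ell\in\R\ell$.

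This proves the claim for $m\geq4$. If $m=3$, then $w=cv_3$ with $c\neq0$, and $\dot u(0)=c\dot t\,v_2$. The constant $\ip{\dot\ell}{\dot\ell}=c^2\dot t^2$ is real, so the values of $\dot t$ on the kernel form a proper real subspace of $\C$. We have seen that $\dot t=0$ only on the line $\R(0,0,\ell)$. This proves the claim for $m=3$.

Normalise $\ell$ by a continuous linear functional. This removes the direction $(0,0,\ell)$ from the kernel. Compose the map with a projection onto the range of its derivative and apply the implicit function theorem. We find that the normalised zero set is locally contained in a smooth manifold of dimension at most one. As $\RR^-$ is separable, the projection of $Z_m$ to the $t$-plane lies in countably many smooth curves.
\end{proof}

\section{Holomorphic frames and approximation result}\label{sec:approx}

We now show that the maps $f_g$ approximate every normalised map. A \emph{holomorphic frame} of radius $r$ on an open set $U\subset\C$ is a twisted holomorphic map $\Phi:U\times\{0<|\zeta|<2r\}\to G$ such that $\Phi(z):=\Phi(z,\cdot)\in\G_r$ and
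\[
\Phi^{-1}\Phi_z=\zeta^{-1}A+O(1).
\]
The left hand side is its \emph{potential}.

\begin{lemma}\label{lem:frame}
Let $f$ be a normalised map on a simply connected domain $U$, and let $U'$ be a relatively compact subdomain. For all small $r$ there is a holomorphic frame $\Phi$ of radius $r$ on $U'$ such that $\Phi(z)$ is regular and $f[\Phi(z)]=f(z)$.
\end{lemma}

\begin{proof}
Every $x\in\mathfrak{so}(4,1)$, with components $x_k\in\g_k$, is the value at $\zeta=1$ of the real twisted loop $x_0+\zeta x_1+\zeta^{-1}x_{-1}+\frac12(\zeta^2+\zeta^{-2})x_2$. The identity component of $SO(4,1)$ is transitive on $S^4_1$. So by (R2) we may assume that $f(z_0)=v_0$ at a base point $z_0$.

Choose $F:U\to SO(4,1)$ with $Fv_0=f$ and $F(z_0)=1$. Let $\tau$ act as $1$ on $v_0$ and as $-1$ on $v_0^\perp$, and let $\g=\mathfrak k\oplus\mathfrak p$ be the corresponding splitting. Write $\alpha=F^{-1}dF$. Since $f$ is harmonic, the form $\lambda^{-1}\alpha'_{\mathfrak p}+\alpha_{\mathfrak k}+\lambda\alpha''_{\mathfrak p}$ satisfies the Maurer--Cartan equation for all $\lambda\in\C^*$ (see \cite{DPW}). It integrates to $F_\lambda$ with $F_\lambda(z_0)=1$. This family is real and holomorphic in $\lambda$, with $F_1=F$ and $F_{-\lambda}=\tau F_\lambda\tau$.

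Differentiating the conditions on $f$ shows that there is a unique smooth $\tilde F:U\to G$ which sends $v_0,v_1,v_2,v_3$ to
\[
f,\qquad f_z,\qquad f_{zz},\qquad f_{zzz}+\tfrac12\ip{f_{zzz}}{f_{zzz}}f_z .
\]
Write $\tilde F=FC$, so that $C$ takes values in the connected group $SO(v_0^\perp\otimes\C)$. Let $D(\zeta)$ multiply $v_1$ by $\zeta^{-1}$ and $v_3$ by $\zeta$, and fix $v_0,v_2,n$. Then $D$ is real and $D(i)\sigma=\tau$. It follows that
\[
\gamma(z)=D^{-1}F_{\zeta^2}\,C\,D
\]
is twisted. It lies in $\G_r$ for every $r$, since $U$ is connected and $C(z_0)$ can be joined to $1$.

Suppose that $s\in\RR^+$ and $\gamma^{-1}s=O(1)$. Then $x=F_{\zeta^2}^{-1}Ds=CD\gamma^{-1}s$ is real, is $O(\zeta^{-1})$, and satisfies $x(i\zeta)=\tau x(\zeta)$. It is even in $\zeta$, hence $O(1)$, hence constant, and so $x\in\R v_0$. Then $\gamma^{-1}s=x$. Thus $\gamma$ is regular, $s_\gamma=D^{-1}F_{\zeta^2}v_0$, and $f[\gamma]=f$.

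With $\tilde\alpha=\tilde F^{-1}d\tilde F$ we have
\[
\gamma^{-1}d\gamma=D^{-1}\bigl(\zeta^{-2}\tilde\alpha'_{\mathfrak p}+\tilde\alpha_{\mathfrak k}+\zeta^2\tilde\alpha''_{\mathfrak p}\bigr)D .
\]
For $X\in\g$ write $D^{-1}XD=\zeta^{-1}X_-+X_0+\zeta X_+$. The term $X_-$ is determined by the component of $Xv_1$ in the span of $v_0,v_2,n$. Now $\tilde\alpha_{\mathfrak p}(\partial_z)$ sends $v_0$ to $v_1$ and consists of an $X_+$ term only, while $\tilde\alpha_{\mathfrak k}(\partial_z)$ sends $v_1$ to $v_2$. Since $f_{z\bz}\in\R f$, the element $\tilde\alpha_{\mathfrak k}(\partial_\bz)$ kills $v_0$ and $v_1$ and sends $v_2$ into $\C v_1$. So it too consists of an $X_+$ term only. Hence
\[
\gamma^{-1}\gamma_z=\zeta^{-1}A+O(1),\qquad \gamma^{-1}\gamma_\bz=O(\zeta).
\]

Let $\mathcal C$ be the Cauchy transform, a right inverse of $\partial_\bz$ on $U'$ which is bounded in the supremum norm. For small $|\zeta|$, the equation $\beta=1-\mathcal C(\gamma^{-1}\gamma_\bz\beta)$ is solved by a Neumann series. The solution is twisted, holomorphic in $\zeta$ and equal to $1+O(\zeta)$, and $\gamma\beta$ is holomorphic in $z$. Let $\top$ denote the adjoint for the bilinear form. Then $\beta^\top\beta=(\gamma\beta)^\top\gamma\beta$ is holomorphic in $z$ and close to $1$. So $\Phi=\gamma\beta(\beta^\top\beta)^{-1/2}$ is a holomorphic frame for small $r$, and $f[\Phi]=f$ by (R1).
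\end{proof}

The next lemma joins frames which are given on different domains.

\begin{lemma}\label{lem:join}
Let $K_1,\dots,K_N$ be disjoint closed Jordan domains with smooth boundaries, and let $\Phi_j$ be a holomorphic frame of radius $r$ near $K_j$. There are holomorphic frames of radius $r$ on $\C$ which approximate $\Phi_j$ in $\G_r$, uniformly on $K_j$, for all $j$ at once.
\end{lemma}

\begin{proof}
Let $\mathfrak l^+$ be the Lie algebra of $\G_r^+$, and fix a unit complex number $\hat z$. A \emph{control} of length $l$ is a continuous map $\chi:[0,l]\to\mathfrak l^+$ which vanishes at both ends. Its \emph{transport} is $\Psi(l)$, where $\Psi'=\Psi(\hat z\zeta^{-1}A+\chi)$ and $\Psi(0)=1$. Let $\mathcal S\subset\G_r$ be the set of limits of transports of controls whose lengths tend to zero. It is a closed semigroup. We claim that $\mathcal S=\G_r$.

Take for $\chi$ a bump function of integral one times $x\in\mathfrak l^+$. This shows that $\exp x\in\mathcal S$, and hence $T\subset\G_r^+\subset\mathcal S$. So $\mathcal S$ contains every limit, as $l\to0$, of loops $\exp(l\hat z\zeta^{-1}\Ad_{h_l}A)$ with $h_l\in T$. Let $c\in\C^*$. Choosing $(\mu_1,\mu_2)$ to be $(c/l\hat z,1)$ or $(1,(c/l\hat z)^{\pm1})$, we obtain $\exp(c\zeta^{-1}E_j)\in\mathcal S$ for $j=0,1,2$.

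By the Trotter product and commutator formulae, the elements $x$ with $\exp(\R x)\subset\mathcal S$ form a closed Lie algebra. It contains $\mathfrak l^+$ and $\zeta^{-1}\g_{-1}$. The $E_j$ belong to the simple roots and the lowest root, so they generate $\g$, and no non-zero element of $\g$ commutes with $\g_{-1}$. By duality for the Killing form, $[\g_{-1},\g_k]=\g_{k-1}$ for all $k$. So our Lie algebra contains all twisted Laurent polynomials, and the claim follows. Following a short control by the zero control, we see that the transports of controls of any fixed length are dense in $\G_r$.

Join each $K_j$ to $K_{j+1}$ by a smooth arc containing a straight segment. Choose the arcs disjoint, and so that the union $K$ of the domains and arcs has connected complement. Extend the potentials of the $\Phi_j$ to a continuous map $\eta:K\to\zeta^{-1}A+\mathfrak l^+$ which equals $\zeta^{-1}A$ on the segments. Then add a control on each segment. By the above we can arrange that the solution of $d\Phi=\Phi\eta\,dz$ along $K$ which equals $\Phi_1$ on $K_1$ is as close as we please to $\Phi_j$ on every $K_j$.

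Truncate $\eta$ in $\zeta$ and apply Mergelyan's theorem. This approximates $\eta$ uniformly on $K$ by a potential which is polynomial in $z$ and Laurent polynomial in $\zeta$. Integrate it on $\C$, starting from the value of $\Phi_1$ at a point of $K_1$.
\end{proof}

\begin{theorem}\label{thm:dressing}
Let $U\subset\C$ be open with simply connected components, let $f:U\to S^4_1$ be normalised, and let $K\subset U$ be compact. Then $f$ can be approximated in $C^k(K)$, for every $k$, by maps $f_g$ which are defined near $K$. Here $g\in\G_{r'}$, and $r'$ depends on the approximation.
\end{theorem}

\begin{proof}
The map $\gamma\mapsto f[\gamma]$ is smooth on an open set, and uniform convergence of holomorphic maps implies convergence of their derivatives. So we may replace a holomorphic frame by one which is uniformly close to it near $K$.

Enclose $K$ in the interiors of finitely many disjoint closed Jordan domains in $U$ with smooth boundaries. By Lemmas~\ref{lem:frame} and~\ref{lem:join} we may assume that $f=f[\Phi]$ near $K$, where $\Phi$ is a holomorphic frame of radius $r$ on $\C$.

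Let $\eta_0(z)\in\g_0$ be the constant term in $\zeta$ of its potential. The operator $\ad A$ is semisimple and its kernel lies in $\g_{-1}\oplus\g_1$. So $\eta_0=[A,x]$ for a holomorphic $x:\C\to\g_1$. By (R1) we may replace $\Phi$ by $\Phi e^{-\zeta x}$. The potential then has the form $\zeta^{-1}A+\zeta\chi$, with $\chi$ holomorphic at $\zeta=0$.

Let $\Delta$ be an open disc containing $K$, and choose $\epsilon>0$ so small that $e^{\epsilon z}$ is injective on a larger disc. We truncate in $\zeta$ and apply Runge's theorem to $e^{-\epsilon z}\chi$ in the variable $e^{\epsilon z}$. After this further approximation we may assume that
\[
\chi=\sum_{j=1}^{J}e^{j\epsilon z}\chi_j(\zeta),
\]
where the $\chi_j$ are polynomials and $\zeta\chi$ is twisted.

Consider radii $r'<r$ for which $1/\epsilon r'$, $\sqrt2/\epsilon r'$ and $2/\epsilon r'$ are all at distance at least $1/10$ from $\Z$. There are arbitrarily small such radii, because these conditions exclude less than $7/10$ of each unit interval of values of $1/\epsilon r'$. On $\End V$ the operator $\ad A$ is diagonalisable, and its eigenvalues $\delta$ have modulus $0$, $1$, $\sqrt2$ or $2$. By the geometric series, for $j\geq1$ the function $(j\epsilon+\delta\zeta^{-1})^{-1}$ has norm
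\[
\bigl|\,j\epsilon-|\delta|/r'\,\bigr|^{-1}\leq10/\epsilon
\]
on $\Gamma_{r'}$. So the operators $(j\epsilon+\zeta^{-1}\ad A)^{-1}$ are bounded uniformly in $j\geq1$ and $r'$.

We solve
\begin{equation}\label{eq:jost}
B_z+\zeta^{-1}[A,B]=\zeta B\chi,\qquad B=1+\sum_{j\geq1}B_j(\zeta)e^{j\epsilon z},
\end{equation}
for $\zeta\in\Gamma_{r'}$. We work in the Banach algebra with norm $\sum_j\|B_j\|\sup_\Delta|e^{j\epsilon z}|$. There $\zeta\chi$ has norm at most a constant times $r'$. So for small $r'$ a Neumann series gives a unique solution, and $\|B-1\|\to0$ as $r'\to0$. By uniqueness $B$ is twisted. The product $BB^\top$ satisfies \eqref{eq:jost} with $\chi=0$, so it equals $1$. Thus $B(z)\in\G_{r'}$.

By \eqref{eq:jost}, $e^{z\zeta^{-1}A}B$ has the same potential as $\Phi$. Hence
\[
\Phi(z)=g\,e^{z\zeta^{-1}A}B(z)\quad\text{on }\Gamma_{r'}
\]
for some $g\in\G_{r'}$ independent of $z$.

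By the inverse function theorem $B=e^{x_+}e^{x_-}$, where $x_\pm$ are twisted and $\g$-valued, $x_+=O(1)$, and $x_-$ contains only negative powers of $\zeta$. They are holomorphic in $z$, and $\|x_\pm\|\leq\mathrm{const}\,\|B-1\|$. The constant is independent of $r'$, as one sees by rescaling $\zeta$. Now $ge^{z\zeta^{-1}A}e^{x_+}=\Phi e^{-x_-}$, and the right hand side is holomorphic between $\Gamma_{r'}$ and $\Gamma_r$. By (R1) and (R3),
\[
f_g(z)=f\bigl[\Phi(z)e^{-x_-(z)}|_{\Gamma_r}\bigr]
\]
wherever the loop on the right is regular. The norm of $x_-$ on $\Gamma_r$ is at most its norm on $\Gamma_{r'}$, and so it tends to zero uniformly on $\Delta$. This proves the theorem.
\end{proof}

\section{Spectral curves and periodicity result}\label{sec:periods}

Let $\lambda_1,\dots,\lambda_p$ be distinct points of the punctured unit disc, where $p\geq0$. Let $X$ be the compact curve of genus $p$ given by
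\[
\nu^2=\lambda a(\lambda),\qquad a(\lambda)=\prod_{j=1}^p(\lambda-\lambda_j)(1-\bar\lambda_j\lambda).
\]
It has the hyperelliptic involution $\iota$ and the real structure $\rho(\lambda,\nu)=(1/\bar\lambda,\bar\nu/\bar\lambda^{p+1})$. The latter fixes every point over the unit circle. We use $\zeta=\sqrt\lambda$ near $0$ and $\infty$, with the branches related by $\zeta\circ\rho=1/\bar\zeta$.

For $\omega\in\C$ there is a unique meromorphic differential $\Theta_\omega$ on $X$ whose periods are imaginary and whose only poles are at $0$ and $\infty$, with principal parts $\omega\,d(\zeta^{-1})$ and $-\bar\omega\,d\zeta$. By uniqueness, $\iota^*\Theta_\omega=-\Theta_\omega=\overline{\rho^*\Theta_\omega}$. Thus
\[
\Theta_\omega=b_\omega(\lambda)\frac{d\lambda}{\lambda\nu},\qquad \deg b_\omega\leq p+1 .
\]
Call $\omega$ a \emph{period} of $X$ if $\Theta_\omega=d\log h$ for a holomorphic function $h:X\setminus\{0,\infty\}\to\C^*$ such that
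\begin{equation}\label{eq:period}
h=\exp(\omega\zeta^{-1}+O(\zeta))\text{ near }0,\qquad h=1\text{ wherever }(\lambda^2-1)a(\lambda)=0 .
\end{equation}
Then $h\circ\iota=1/h=\overline{h\circ\rho}$. The periods form a group. These are the closing conditions familiar from minimal tori in $S^3$ \cite{Hi,Ca}.

\begin{proposition}\label{prop:dense}
For a dense set of configurations $(\lambda_1,\dots,\lambda_p)$, the periods of $X$ contain a lattice.
\end{proposition}

\begin{proof}
Since $\rho$ reverses the intersection form, its eigenspaces $H^\pm$ in $H_1(X,\mathbb Q)$ are Lagrangian, of dimension $p$. The symmetry of $\Theta_\omega$ shows that its integrals over $H^-$ vanish. A holomorphic differential with this property is zero. So the polynomials $b$ of degree at most $p+1$ for which $b\,d\lambda/\lambda\nu$ integrates to zero over $H^-$ form a complex plane $\mathcal B$. It is spanned by the polynomials $b_\omega$ and depends real analytically on the $\lambda_j$. Consider the following condition on a basis $b,\tilde b$ of $\mathcal B$, which does not depend on the basis:
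\begin{equation}\label{eq:N}
a,\quad \lambda^jb,\quad \lambda^j\tilde b\quad(0\leq j<p)\quad\text{form a basis of the polynomials of degree}\leq2p .
\end{equation}

We first show that \eqref{eq:N} holds on an open dense set. The configuration space is connected, so one example suffices. The case $p=0$ is trivial. For $p\geq1$ take $\lambda_j=e^{-L+2\pi ij/p}$ with $L>0$. Then $a$ is a multiple of $\lambda^{2p}-2c\lambda^p+1$, where $c=\cosh pL$. The cycles over the radial segments from $\lambda_j$ to $1/\bar\lambda_j$ form a basis of $H^-$. Put $W(u)=(c-\cosh pu)^{-1/2}$ and
\[
\vartheta=\int_{-L}^L\cosh\tfrac{(p+1)u}2\,W\,du\Big/\int_{-L}^L\cosh\tfrac{(p-1)u}2\,W\,du .
\]
Then $1<\vartheta<c$. Substituting $\lambda=e^{u+2\pi ij/p}$ on the segments, we find that
\[
b=1-\vartheta\lambda^p,\qquad \tilde b=\lambda(\lambda^p-\vartheta)
\]
lie in $\mathcal B$. For $1\leq j<p$, the polynomials $\lambda^jb$ and $\lambda^{j-1}\tilde b$ have the same span as $\lambda^j,\lambda^{j+p}$, because $\vartheta^2\neq1$. The polynomials $b$, $\lambda^{p-1}\tilde b$ and $a$ have the same span as $1,\lambda^p,\lambda^{2p}$, because $\vartheta\neq c$. So \eqref{eq:N} holds.

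Choose a basis of integral cycles for $H^+$, and for each of $\lambda=\pm1$ a path joining the two points of $X$ over it. The integrals of $\Theta_\omega$ over these $p+2$ chains are imaginary. For the paths this holds because $\operatorname{Re}\int\Theta_\omega$ is single-valued and, when normalised to be odd under $\iota$, is also odd under $\rho$. Let $I(\omega)\in\R^{p+2}$ be the vector of these integrals divided by $2\pi i$.

Let $q$ be the multivalued primitive of $\Theta_\omega$ which is odd in $\zeta$ near $0$. Twice any value of $q$ at a zero of $a$ is an integral over a closed cycle. Twice any value over $\lambda=\pm1$ is the integral over the chosen path, up to sign and such a cycle. So if $I(\omega)$ is rational, then a positive integer multiple of $\omega$ is a period. It therefore suffices to show that
\[
(\lambda_1,\dots,\lambda_p,\omega_1,\omega_2)\longmapsto(I(\omega_1),I(\omega_2))\in\R^{2p+4}
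\]
is a local diffeomorphism where \eqref{eq:N} holds and $(\omega_1,\omega_2)=(1,i)$. The dimensions agree, so we show that the derivative is injective.

Take a vector in its kernel. Write $q_k$ and $b_k$ for the primitive and the polynomial belonging to $\omega_k$, and let a dot denote the derivative at fixed $\lambda$. All integrals of $\Theta_{\omega_k}$ over cycles are stationary. So $\dot q_k$ is a single-valued meromorphic function on $X$ which is odd under $\iota$ and vanishes over $\lambda=\pm1$. It has at most simple poles, at $0$, $\infty$ and the zeros of $a$. Hence
\[
\dot q_k=(\lambda^2-1)c_k(\lambda)/\nu,\qquad \deg c_k\leq p-1 .
\]
Near a zero $e$ of $a$, the function $q_k$ is a constant plus $\sqrt{\lambda-e}$ times a holomorphic function of $\lambda$. So $\dot q_k+\dot e\,\partial_\lambda q_k$ is bounded there, which means that
\begin{equation}\label{eq:whitham}
e(e^2-1)c_k(e)=-\dot e\,b_k(e).
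\end{equation}
Thus $c_1b_2-c_2b_1$ vanishes at the $2p$ zeros of $a$. Its degree is at most $2p$, so it is a constant multiple of $a$. By \eqref{eq:N}, $c_1=c_2=0$. Then $\dot q_k=0$, and so $\dot\omega_k=0$. Condition \eqref{eq:N} also shows that $a,b_1,b_2$ have no common zero, and so \eqref{eq:whitham} gives $\dot e=0$.
\end{proof}

We next show that every loop is close to one whose spectral data are given by such a curve.

\begin{theorem}\label{thm:closing}
Let $g\in\G_r$. Arbitrarily close to $g$ there is a loop $g'\in\G_r$, holomorphic near $\Gamma_r$, for which there is a lattice $\Lambda$ with the following property. For each $\omega\in\Lambda$,
\[
M_\omega\,g'=g'\,e^{\omega\zeta^{-1}A}\beta_\omega ,
\]
where $\beta_\omega\in\G_r^+$ commutes with $A$, and $M_\omega$ is a real twisted holomorphic map from a neighbourhood of $\mathbb A_r$ to $G$ with $M_\omega(1)=1$.
\end{theorem}

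\begin{proof}
\emph{Step 1: rational approximation.} The loop $g$ is a finite product of loops near $1$. Each of these is a Cayley transform $(1+x)(1-x)^{-1}$ of a small twisted $\g$-valued loop $x$. After truncation we may take $x$ to be a Laurent polynomial. By Runge's theorem there is a rational $\g$-valued function which is close to $x$ near $\Gamma_r$, to $0$ near $\Gamma_1$, and to $x^*$ near $\Gamma_{1/r}$. Averaging makes it real and twisted. So we may assume that $g$ is a real twisted rational map to $G$, without poles on these three circles.

Surround its poles in $\mathbb A_r$ by small disjoint closed discs which avoid the three circles. We choose them to be permuted freely by the group generated by $\zeta\mapsto i\zeta$ and $\zeta\mapsto1/\bar\zeta$. From each orbit choose one disc inside the unit circle, and call it \emph{basic}. Let $\Omega$ be the complement of the interiors of all the discs in the Riemann sphere.

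\emph{Step 2: local deformation.} Put
\[
H_1=\tfrac12(A+A^3),\qquad H_2=\tfrac1{2i}(A-A^3).
\]
Then $A=H_1+iH_2$, $\bar H_j=-H_j$, $\Ad_\sigma H_1=H_2$ and $\Ad_\sigma H_2=-H_1$. The images of $H_1$ and $H_2$ are orthogonal, real, non-degenerate planes, on which $H_1$ and $H_2$ respectively have eigenvalues $\pm1$. Let $\Pi^0$ be this pair of planes. It is a point of the compact $8$-dimensional manifold
\[
\F=\{(\Pi_1,\Pi_2):\ \Pi_j\subset V,\ \dim\Pi_j=2,\ \Pi_1\perp\Pi_2\}.
\]
The $G$-orbit of $\Pi^0$ is open, since its stabiliser has dimension two. The action of $G$ extends to the action $(L\Pi_1,(L^\top)^{-1}\Pi_2)$ of $GL(V)$. This action is transitive, because $\F$ is the manifold of flags $\Pi_1\subset\Pi_2^\perp$.

Let $\mathcal D_j\subset\F$ be the hypersurface on which $\Pi_j$ is degenerate. It is cut out by the Gram determinant of $\Pi_j$, which vanishes to first order where the form on $\Pi_j$ has rank one. The locus of rank zero has codimension at least two. So does $\mathcal D_1\cap\mathcal D_2$, since the orthogonal complement of a plane of rank one contains non-degenerate planes.

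The rational map $\Pi=g\Pi^0$ extends holomorphically over the poles of $g$, and can meet $\mathcal D_1\cup\mathcal D_2$ in $\mathbb A_r$ only at these poles. Let $\Delta$ be a basic disc. By Sard's theorem there are $L\in GL(V)$ arbitrarily near $1$ for which $L\Pi|_\Delta$ avoids the loci of codimension two and meets $\mathcal D_1$ and $\mathcal D_2$ transversally. Do this for every basic disc. To each intersection point $\zeta_0$ assign the number $\zeta_0^2$ if it belongs to $\mathcal D_1$, and $-\zeta_0^2$ if it belongs to $\mathcal D_2$. This gives distinct points $\lambda_1,\dots,\lambda_p$ of the punctured unit disc.

Now replace $L\Pi$ on each basic disc by $\Pi'=L\Pi\circ\phi$, where $\phi$ is a polynomial close to the identity. By Lagrange interpolation, this moves the intersection points independently to any nearby positions. By Proposition~\ref{prop:dense} we can therefore arrange that the periods of the corresponding curve $X$ contain a lattice $\Lambda$. The map $\Pi'$ can be taken as close to $\Pi$ as we please on a fixed neighbourhood of $\Delta$.

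\emph{Step 3: gluing.} Near $\partial\Delta$ the map $g^{-1}\Pi'$ is close to $\Pi^0$. A local holomorphic section of the orbit map $G\to\F$ gives a holomorphic $G$-valued map $J$ near $\partial\Delta$, close to $1$, with $\Pi=J^{-1}\Pi'$. Extend $J$ to the boundaries of the other discs so that it is real and twisted.

We factorise $J=m_{\rm in}^{-1}m_{\rm out}$, where $m_{\rm in}$ and $m_{\rm out}$ are real, twisted, $G$-valued, close to $1$, and holomorphic near the discs and near $\Omega$ respectively. This is Cartan's lemma with symmetries. To prove it, apply the implicit function theorem to $(x,y)\mapsto\log(e^{-x}e^y)$ on bounded, real, twisted holomorphic functions. The derivative $(x,y)\mapsto y-x$ has finite-dimensional kernel, and it is onto by Laurent decomposition and averaging.

Put $g'=m_{\rm out}\,g$ near $\Omega\cap\mathbb A_r$. This map is real and twisted, and it is close to $g$ on $\Gamma_r$. Near the boundary of a basic disc we have $g'\Pi^0=m_{\rm in}\Pi'$. So $(\Pi_1,\Pi_2):=g'\Pi^0$ extends holomorphically over the basic discs. It extends over the other discs by the symmetries
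\[
\Pi_1(i\zeta)=\sigma\Pi_2(\zeta),\qquad \Pi_2(i\zeta)=\sigma\Pi_1(\zeta),\qquad \Pi_j(1/\bar\zeta)=\overline{\Pi_j(\zeta)} .
\]
As $m_{\rm in}$ is orthogonal, the Gram determinant of $\Pi_1$ vanishes exactly at the zeros of $a(\zeta^2)$, and it does so to first order.

\emph{Step 4: the monodromy.} On any of the discs $\Delta$, choose a holomorphic basis $x,y$ of $\Pi_1$. The operator $x\wedge y=\ip x\cdot y-\ip y\cdot x$ has eigenvalues $\pm\sqrt\delta$ on $\Pi_1$, where $\delta=\ip xy^2-\ip xx\ip yy$. Near $\partial\Delta$ we therefore have $g'H_1g'^{-1}=(x\wedge y)/\sqrt\delta$ for a single-valued branch of $\sqrt\delta$. So each disc contains an even number of zeros of $a(\zeta^2)$. Hence $\sqrt{a(\lambda)}$ is single-valued on the image of $\Omega$ under $\lambda=\zeta^2$, and
\[
\zeta\longmapsto(\lambda,\nu)=\bigl(\zeta^2,\zeta\sqrt{a(\zeta^2)}\bigr)
\]
maps $\Omega$ to $X$. We choose the sign of the local coordinate $\zeta$ on $X$ to agree with this map. The map carries $\zeta\mapsto-\zeta$ to $\iota$ and $\zeta\mapsto1/\bar\zeta$ to $\rho$. Moreover $\delta/\nu^2$ is holomorphic and nowhere zero on $\Delta$, and so it has a holomorphic square root there. Thus
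\begin{equation}\label{eq:xi}
g'H_1g'^{-1}=\xi/\nu\quad\text{near }\partial\Delta,\qquad\text{with $\xi$ holomorphic on }\Delta .
\end{equation}

Let $\omega\in\Lambda$, and pull the function $h$ of \eqref{eq:period} back to $\Omega$. Then $h(-\zeta)=1/h(\zeta)=h^*(\zeta)$, and $h(\zeta)=1$ when $\zeta^4=1$. Write $h^{H_j}=\exp(H_j\log h)$, which is single-valued. By \eqref{eq:xi}, near $\partial\Delta$,
\[
M_1:=g'h^{H_1}g'^{-1}=1+\frac{h-h^{-1}}{2\nu}\,\xi+\frac{(h-1)^2}{2h\nu^2}\,\xi^2 .
\]
The two coefficients are invariant under $\iota$, and they are holomorphic on $X\setminus\{0,\infty\}$ because $h=1$ at the zeros of $a$. So they are holomorphic functions of $\lambda\in\C^*$, and $M_1$ extends holomorphically over all the discs. Hence so does
\[
M_\omega(\zeta)=M_1(\zeta)\,\sigma M_1(-i\zeta)\sigma^{-1}=g'\,h(\zeta)^{H_1}\,h(-i\zeta)^{H_2}\,g'^{-1}.
\]
The symmetries of $h$ and of the $H_j$ show that $M_\omega$ is real and twisted, and that $M_\omega(1)=1$. Finally, the disc $|\zeta|\leq r$ lies in $\Omega$, and on it
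\[
H_1\log h(\zeta)+H_2\log h(-i\zeta)=\omega\zeta^{-1}(H_1+iH_2)+O(\zeta)=\omega\zeta^{-1}A+O(\zeta).
\]
We take for $\beta_\omega$ the exponential of the last term.
\end{proof}

Combining our three theorems gives the density of harmonic tori.

\begin{corollary}\label{cor:harmonic}
Let $U\subset\C$ be open with simply connected components, and let $f:U\to S^4_1$ be normalised. There are lattices $\Lambda_k$ and normalised maps $f_k:\C/\Lambda_k\to S^4_1$ such that $f_k\to f$ in $C^\infty_{\rm loc}(U)$.
\end{corollary}

\begin{proof}
Fix a compact set $K\subset U$. By Theorem~\ref{thm:dressing} we may replace $f$ by a map $f_g$ defined near $K$. Choose $g'$ close to $g$, and $\Lambda$, as in Theorem~\ref{thm:closing}. By Theorem~\ref{thm:regular} there are arbitrarily small $t$ for which
\[
\gamma(z)=g'\exp\bigl(z\zeta^{-1}A+t\zeta^{-3}A^3\bigr)
\]
is regular for all $z\in\C$. By Lemmas~\ref{lem:fredholm} and~\ref{lem:harmonic}, $f[\gamma(z)]$ is a normalised map of $\C$ which is as close as we please to $f_g$ in $C^k(K)$. For $\omega\in\Lambda$ we have $\gamma(z+\omega)=M_\omega\gamma(z)\beta_\omega^{-1}$. By (R1) and (R2), $f[\gamma(z)]$ is $\Lambda$-periodic. Now let $K$ exhaust $U$ and let $k\to\infty$.
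\end{proof}

\section{Applications to Willmore surfaces in $S^3$}\label{sec:willmore}

Identify $S^3$ with the projectivised light cone of $\R^{4,1}$. Let $\varphi$ be a conformal immersion into $S^3$, with local lift $Y$. Its conformal Gauss map $f$ is the unit vector orthogonal to $Y,Y_z,Y_\bz,Y_{z\bz}$, which is determined up to sign. The map $f$ is weakly conformal, and $\varphi$ is Willmore if and only if $f$ is harmonic. In that case $\Q=\ip{f_{zz}}{f_{zz}}\,dz^4$ is holomorphic (see \cite{Br,BPP}). The next lemma is Bryant's recovery of a surface from its conformal Gauss map. We include a proof because we need it at umbilic points.

\begin{lemma}\label{lem:recover}
A normalised map $f$ is the conformal Gauss map of a conformal Willmore immersion $\varphi_f$, whose value at $z$ is a smooth function of $f(z)$ and $f_z(z)$. Every conformal Willmore immersion of an open subset of $\C$ with $\Q=dz^4$ has this form.
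\end{lemma}

\begin{proof}
The vector $f_z$ is null, and it is non-zero because $\ip{f_z}{f_{zzz}}=-1$. The null planes in $f^\perp\otimes\C$ form two families, which are distinguished by the orientation of $f^\perp$. Let $P$ be the unique plane of the first family which contains $f_z$. In Lorentz signature, conjugation interchanges the two families. So $P\cap\bar P$ is a real null line, which we take as $\varphi_f$. Let $Y$ be a real local section of it. Since $Y$ is orthogonal to $f_z$ and $f_\bz$, the vectors $Y_z$ and $Y_\bz$ are orthogonal to $f$.

On sections of $P$, the expressions $\ip{x_\bz}{y}$ and $\ip{x_z}{y}$ are skew bilinear forms. The first has $f_z$ in its kernel, because $f$ is harmonic, and so it vanishes. Hence $Y_\bz\in P$ and $Y_z\in\bar P$. The second vanishes nowhere, since otherwise $f_{zz}$ would lie in $P$ and be null. Hence $Y_z\notin P$. It follows that $Y_z$ is null and that $Y,Y_z,Y_\bz$ are independent, so $\varphi_f$ is a conformal immersion. Finally $\ip{Y_{z\bz}}{f}=-\ip{Y_\bz}{f_z}=0$. So $f$ is the conformal Gauss map of $\varphi_f$, which is therefore Willmore.

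Conversely, let $\varphi$ have conformal Gauss map $f$. Then $f_z$ is orthogonal to the null plane spanned by $Y$ and $Y_\bz$, and so it lies in that plane. Changing the sign of $f$ interchanges the two families. For the right sign on each component we therefore have $\varphi=\varphi_f$.
\end{proof}

Corollary~\ref{cor:harmonic} and Lemma~\ref{lem:recover} now give our main result.

\begin{theorem}\label{thm:main}
Let $U\subset\C$ be open with simply connected components, and let $\varphi:U\to S^3$ be a conformal Willmore immersion with $\Q=dz^4$. There are lattices $\Lambda_k$ and conformal Willmore immersions $\varphi_k:\C/\Lambda_k\to S^3$, with $\Q=dz^4$, such that $\varphi_k\to\varphi$ in $C^\infty_{\rm loc}(U)$.
\end{theorem}

To remove the reference to a coordinate, call an immersion $\varphi:W\to S^3$ a \emph{limit of Willmore tori} if there are Willmore immersions $\varphi_k$ of tori $T_k$, and local diffeomorphisms $\psi_k:W\to T_k$, such that $\varphi_k\circ\psi_k\to\varphi$ in $C^\infty_{\rm loc}(W)$. Call a point of a Willmore surface \emph{admissible} if $\Q$ does not vanish there, or if $\Q$ vanishes identically nearby and the point is not umbilic.

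We recall the local theory from \cite{BPP}. In a conformal coordinate $z=x+iy$, a Willmore immersion has a lift with $\ip{Y_z}{Y_\bz}=\frac12$ and $Y_{zz}+\frac c2Y=\kappa f$. The zeros of $\kappa$ are the umbilic points. The functions $\kappa$ and $c$ satisfy
\begin{equation}\label{eq:bpp}
\kappa_{\bz\bz}+\tfrac12\bar c\,\kappa=0,\qquad \tfrac12c_\bz=3\bar\kappa_z\kappa+\bar\kappa\kappa_z .
\end{equation}
Conversely, each solution on a disc integrates to a Willmore immersion, which is unique up to M\"obius transformations. The system is elliptic, so its solutions are real analytic. By the Cauchy--Kovalevskaya theorem, analytic values of $\kappa$, $\kappa_y$ and $c$ may be prescribed freely on $y=0$. From $f_z=2\kappa_\bz Y-2\kappa Y_\bz$ one computes
\begin{equation}\label{eq:Q}
\tfrac14\ip{f_{zz}}{f_{zz}}=\kappa\kappa_{z\bz}-\kappa_z\kappa_\bz+\kappa^3\bar\kappa
=\kappa\,\partial_x\kappa_\bz+\tfrac12\bar c\,\kappa^2-\kappa_z\kappa_\bz+\kappa^3\bar\kappa .
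\end{equation}

\begin{theorem}\label{thm:local}
\begin{enumerate}
\item Let $x_1,\dots,x_N$ be admissible points of any $N$ Willmore surfaces in $S^3$. They have neighbourhoods whose disjoint union is a limit of Willmore tori.
\item If $\Q$ has an isolated zero at a point of a Willmore surface, then no neighbourhood of that point is a limit of Willmore tori.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\Q(x_j)\neq0$, then $\int\Q^{1/4}$ is a coordinate near $x_j$ in which $\Q=dz^4$. Otherwise, choose a conformal coordinate centred at $x_j$. Change the Cauchy data for \eqref{eq:bpp} by adding a constant $\epsilon>0$ to $c$. For small $\epsilon$ this gives Willmore immersions of a fixed disc, which converge smoothly to the given one as $\epsilon\to0$. By \eqref{eq:Q} their quartic differentials are $2\epsilon\tilde\kappa^2dz^4$, where $\tilde\kappa$ is the holomorphic extension of $\kappa|_{y=0}$. As $\tilde\kappa(0)\neq0$, the function $(2\epsilon)^{1/4}\int\tilde\kappa^{1/2}dz$ is a coordinate on a disc which does not depend on $\epsilon$. In this coordinate the quartic differential has the form required by Theorem~\ref{thm:main}.

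For each $\epsilon$, translate the $N$ coordinate images so that they are disjoint, and apply Theorem~\ref{thm:main}. A diagonal sequence, restricted to slightly smaller neighbourhoods, proves the claim.

(2) Suppose that a disc about the point, with conformal coordinate $z$, is a limit of tori. Orient the tori so that the $\psi_k$ preserve orientation. The pulled back conformal structures and quartic differentials then converge to those of the given surface. On a torus, $\Q$ vanishes either nowhere or identically. So for large $k$ the same is true, on a smaller disc, of the function $\psi_k^*\Q_k(\partial_z,\partial_z,\partial_z,\partial_z)$. These functions converge uniformly to a holomorphic function with an isolated zero. This is impossible, because that function has positive winding number on a small circle about the zero.
\end{proof}

By analyticity, the admissible points are open and dense in every connected Willmore surface which is not part of a round sphere. Small pieces of round spheres are also limits of Willmore tori, as one sees by magnifying the Clifford torus. Since jets depend continuously on the base point, we obtain the following.

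\begin{corollary}
For every $k$, the $k$-jets of Willmore tori are dense among the $k$-jets of all Willmore immersions into $S^3$. Hence a continuous function of the $k$-jet which vanishes on all Willmore tori, in all local parametrisations, vanishes on all Willmore surfaces.
\end{corollary}

In the same way, every local feature which is stable under perturbation and occurs at an admissible point also occurs on a torus. Here is one instance.

\begin{corollary}
There are Willmore tori in $S^3$ with $\Q\neq0$ and an isolated umbilic point. Their conformal Gauss maps are superconformal harmonic tori in $S^4_1$ whose harmonic sequence breaks down at that point.
\end{corollary}

\begin{proof}
Solve \eqref{eq:bpp} with $c=0$, $\kappa=3x$ and $\kappa_y=i$ on $y=0$. Then $\kappa=2z+\bz+O(|z|^2)$ has a non-degenerate zero at $0$, and $\Q(0)=-8\,dz^4$ by \eqref{eq:Q}. This zero persists on the tori given by Theorem~\ref{thm:main}. There $f_z\neq0$ but $\ip{f_z}{f_\bz}=2|\kappa|^2=0$, so the Gram--Schmidt process which defines the harmonic sequence cannot be continued.
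\end{proof}

Finally, let $\mathcal W$ be the space of conformal Willmore immersions $\C\to S^3$ with $\Q=dz^4$, with the $C^\infty_{\rm loc}$ topology. The group $\C$ acts on it by translation.

\begin{corollary}
The doubly periodic immersions are dense in $\mathcal W$, and the translation action is topologically mixing. There is an immersion in $\mathcal W$ whose translates approximate every immersion $\varphi$ as in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main} with $U=\C$. Let $O,O'\subset\mathcal W$ be non-empty open sets. Each contains a basic open set defined by conditions on a single disc about $0$. For all large $|\omega|$ we may apply Theorem~\ref{thm:main} to the disjoint union of such a disc and its translate by $\omega$. This gives $\varphi\in O$ with $\varphi(\cdot+\omega)\in O'$, which is the mixing property.

The space $\mathcal W$ is a $G_\delta$ subset of $C^\infty(\C,S^3)$, and so it is separable and completely metrisable. By Baire's theorem some element of $\mathcal W$ has a dense orbit. By Theorem~\ref{thm:main} this element has the stated property.
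\end{proof}

\end{document}
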